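\documentclass{article}
\usepackage{amsmath}

\begin{document}

\title{Nicholson-type integrals and monotonicity properties of the prolate spheroidal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The modulus of a suitably chosen solution of an oscillatory differential equation is often monotone to all orders. We establish this behavior for the prolate spheroidal function $S$ of the third kind. A Nicholson-type integral shows that $|S(x)|^2$ is absolutely monotone on $(0,1)$, and that the phase of $S$ is monotone in the eigenvalue parameter. A Laplace representation shows that $|S(x)|^2$ is completely monotone on $(1,\infty)$. Relations among the fractional derivatives of $S$ show that the function of order zero and degree $n$ is $(n+2)$-times monotone on the positive imaginary axis. These results prove two conjectures of Bremer and two of Rehan and Bremer. A third conjecture of Rehan and Bremer, which extends the last property to noninteger degrees $\nu$, is shown to fail for $0<\nu<\frac12$ and small bandlimit.
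\end{abstract}

\section{Introduction}
\label{sec:intro}

Many differential equations of mathematical physics have two oscillatory solutions whose squares add up to a function with no oscillations at all. The classical example is Nicholson's integral for the Bessel functions,
\begin{equation}
J_\nu^2(x)+Y_\nu^2(x)=\frac{8}{\pi^2}\int_0^\infty K_0(2x\sinh t)\cosh 2\nu t\,dt,
\end{equation}
\cite{Watson}, \S 13.73. Durand found similar formulas for the Legendre, Gegenbauer, and Jacobi functions \cite{Durand78,CohlDurand}, for example,
\begin{equation}
|Q_\nu(x+i0)|^2=\int_1^\infty Q_\nu\bigl(x^2+(1-x^2)t\bigr)\frac{dt}{\sqrt{t^2-1}},\qquad -1<x<1.
\end{equation}
Such formulas control the signs of derivatives of all orders. A function $f$ is called absolutely monotone if $f^{(j)}\ge0$ for all $j\ge0$, and completely monotone if $(-1)^jf^{(j)}\ge0$ for all $j\ge0$. It is $k$-times monotone if the latter inequalities hold for $j\le k$. Williamson \cite{Williamson} extended the last notion to real $k\ge1$.

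The corresponding questions for the prolate spheroidal equation
\begin{equation}
\label{swe}
\bigl[(1-z^2)y'\bigr]'+\Bigl(\chi-\gamma^2z^2-\frac{\mu^2}{1-z^2}\Bigr)y=0,\qquad \gamma>0,\quad \mu\ge0,
\end{equation}
arise in algorithms which compute its solutions from a nonoscillatory phase. Let $S$ be the solution of the third kind, and let $M$ and $\Psi$ be its squared modulus and phase on the real axis. For $\mu=0$ and $\chi$ equal to the $n$th eigenvalue $\chi_n(\gamma)$, Bremer \cite{Bremer} conjectured that $M$ is absolutely monotone on $(0,1)$ and completely monotone on $(1,\infty)$. He also conjectured that $S(iu)$ is $(n+2)$-times monotone for $u>0$. Rehan and Bremer \cite{RB} extended both conjectures to real degrees $\nu>0$. They further conjectured that $\Psi(x)$ is strictly decreasing in $\chi>0$ for $-1<x<1$, a property on which their method of indexing the spheroidal functions rests.

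The absolute monotonicity had been asserted, with a brief indication of an argument, in an earlier preprint \cite{ZB}, but is listed as a conjecture in both later papers. Hartman's general theory \cite{Hartman61,Hartman73} gives a completely monotone modulus for $y''+Qy=0$ when $Q'$ is completely monotone and $Q(\infty)>0$. It applies to the normal form of (\ref{swe}) on $(1,\infty)$ if, for instance, $\mu\ge1$ and $\chi\ge\gamma^2$. Its hypothesis fails near $x=1$ whenever $\mu<1$.

We settle all five conjectures here. For real $\chi$, we prove the following.
\begin{itemize}
\item[(a)] If $\chi\ge\mu^2$, then $M(x)=\sum_{j\ge0}c_jx^{2j}$ for $|x|<1$, with every $c_j>0$.
\item[(b)] For each $x\in(-1,1)$, $\Psi(x)$ is strictly decreasing in $\chi$ for $\chi\ge\mu^2$.
\item[(c)] If $\chi\ge0$, then $(-1)^jM^{(j)}(x)>0$ for all $x>1$ and all $j\ge0$.
\item[(d)] If $\mu=0$ and $\chi\ge\chi_n(\gamma)$, $n=0,1,\ldots$, then $S(iu)$ is $(n+2)$-times monotone on $(0,\infty)$.
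\item[(e)] If $\mu=0$, $0<\nu<\frac12$, and $\chi=\chi_\nu(\gamma)$, then $S(iu)$ fails to be $(\nu+2)$-times monotone for all sufficiently small $\gamma$.
\end{itemize}
Thus Conjectures 1 and 2 of \cite{Bremer} and Conjectures 1 and 2 of \cite{RB} are true, while Conjecture 3 of \cite{RB} is false as stated.

The next two sections collect the facts we need about fractional derivatives and the spheroidal equation. We derive a Nicholson-type integral in \S\ref{sec:Nicholson} and obtain (a) and (b) from it. We prove (c) in \S\ref{sec:Laplace}, and (d) and (e) in \S\ref{sec:multiple}.

\section{Fractional operators}
\label{sec:frac}

Let $D=-d/du$, so that $e^{-tD}f(u)=f(u+t)$. We use the Weyl-type powers of $D$, written as integrals over the translation group as in \cite{DurandFrac}, \S 2,
\begin{equation}
\label{Weyl}
D^\lambda f(u)=\frac{1}{\Gamma(k-\lambda)}\,D^k\int_0^\infty t^{k-\lambda-1}f(u+t)\,dt.
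\end{equation}
Here $\lambda$ is real and $k>\lambda$ is any nonnegative integer. These operators act on smooth functions which decay exponentially, with all their derivatives, for $u\to+\infty$. They satisfy $D^\lambda D^{\lambda'}=D^{\lambda+\lambda'}$ and
\begin{equation}
\label{comm}
D^\lambda u=uD^\lambda-\lambda D^{\lambda-1},\qquad
D^\lambda u^2=u^2D^\lambda-2\lambda uD^{\lambda-1}+\lambda(\lambda-1)D^{\lambda-2}.
\end{equation}
The first relation follows from (\ref{Weyl}) with $k=0$ for $\lambda<0$, and then by differentiation for all $\lambda$. The second is its iterate.

A function is $\omega$-times monotone on $(0,\infty)$ in Williamson's sense if it equals $\int(1-tu)_+^{\omega-1}d\alpha(t)$ for a nonnegative measure $\alpha$ on $[0,\infty)$. For a function vanishing at infinity, the substitution $t\to1/t$ puts this in the form
\begin{equation}
\label{Will}
f(u)=\frac1{\Gamma(\omega)}\int_{(0,\infty)}(t-u)_+^{\omega-1}\,d\beta(t),\qquad \beta\ge0.
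\end{equation}
For functions in our class, (\ref{Will}) holds if and only if $D^\omega f\ge0$ on $(0,\infty)$. Sufficiency follows from $f=D^{-\omega}D^\omega f$. Conversely, applying $D^{\omega-k}$ to (\ref{Will}) with an integer $k>\omega$ and differentiating $k$ times gives $d\beta=D^\omega f\,dt$. Since negative powers of $D$ preserve positivity, we then have $D^\lambda f\ge0$ for every $\lambda\le\omega$.

\section{Spheroidal functions and their products}
\label{sec:spheroidal}

Equation (\ref{swe}) has formal solutions at infinity of the form $z^{-1}e^{\pm i\gamma z}$ times series in $1/z$. They are asymptotic expansions of actual solutions and may be differentiated term by term, \cite{Olver}, Chap.~7. The function of the third kind is the solution in the upper half plane with
\begin{equation}
\label{Sasym}
S(z)\sim\frac{i\,e^{i\gamma z}}{\gamma z},\qquad z\to\infty,\quad 0\le\arg z\le\pi.
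\end{equation}
The constant phase is that given by the integral which defines $S^{(3)}$ in \cite{Bremer,RB}. We put
\begin{equation}
M(x)=|S(x+i0)|^2,\qquad w(u)=S(iu).
\end{equation}

The function $w$ is real and extends to the whole real $u$ axis as a solution of
\begin{equation}
\label{weq}
\mathcal{L}w=\chi w,\qquad \mathcal{L}=\frac{d}{du}(1+u^2)\frac{d}{du}-\gamma^2u^2+\frac{\mu^2}{1+u^2}.
\end{equation}
Its multiples are the only solutions bounded at $+\infty$, and the multiples of $w(-u)$ are the only ones bounded at $-\infty$. The asymptotic forms show that
\begin{equation}
\label{Hdef}
w(u)=\frac{e^{-\gamma u}H(u)}{\gamma\sqrt{1+u^2}},
\end{equation}
where $H$ has finite limits at $\pm\infty$, $H'\to0$ there, and $H(+\infty)=1$. The weighted Wronskian $(1+u^2)[w(u)w'(-u)+w'(u)w(-u)]$ is constant. Evaluating it at $u=0$ and at $u=\infty$ gives
\begin{equation}
\label{Omega}
H(-\infty)=\gamma\Omega,\qquad \Omega=-w(0)w'(0).
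\end{equation}

Integration of (\ref{weq}) gives
\begin{equation}
\label{flux}
-(1+u^2)w'(u)=\int_u^\infty\Bigl(\chi+\gamma^2v^2-\frac{\mu^2}{1+v^2}\Bigr)w(v)\,dv.
\end{equation}
If $\chi\ge\mu^2$, then $w'(u)<0$ whenever $w$ is positive on $(u,\infty)$. There can therefore be no last zero of $w$, and
\begin{equation}
\label{wpos}
w(u)>0,\quad w'(u)<0\quad\text{for all real }u,\qquad \chi\ge\mu^2.
\end{equation}
In particular, $\Omega>0$.

On $(-1,1)$ we have $S(x+i0)=w(-ix)$, and $(1-x^2)\,{\rm Im}(\bar SS')$ has the constant value $\Omega$. The argument of $S$, normalized to vanish at $x=1$, is therefore\footnote{The numerator in (\ref{phase}) is written as $\gamma$ in \cite{Bremer,RB}. For $\Psi$ to be a phase function on $(-1,1)$, as is required there, it must be the Wronskian on that interval. We interpret the conjecture on the phase accordingly.}
\begin{equation}
\label{phase}
\Psi(x)=-\int_x^1\frac{\Omega\,dt}{(1-t^2)M(t)},\qquad \chi\ge\mu^2.
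\end{equation}
The real and imaginary parts of $S$ are independent solutions, so $M$ grows at least like $\ln^2(1-t)$ at $t=1$ and the integral converges.

With $p=x^2-1$ and $R=p\,(\gamma^2x^2-\chi)-\mu^2$, (\ref{swe}) reads $p(py')'+Ry=0$. The products $Y$ of two solutions consequently span the solutions of Appell's equation
\begin{equation}
\label{Appell}
\mathcal{A}Y\equiv\bigl(p(pY')'\bigr)'+4RY'+2R'Y=0.
\end{equation}
For arbitrary functions $Y$ and $Z$,
\begin{equation}
\label{skew}
Z\mathcal{A}Y+Y\mathcal{A}Z=\bigl[\,pZ(pY')'+pY(pZ')'-p^2Y'Z'+4RYZ\,\bigr]'.
\end{equation}

For $\mu=0$, the eigenvalues $0<\chi_0(\gamma)<\chi_1(\gamma)<\cdots$ are the values of $\chi$ for which (\ref{swe}) has an entire solution. For other real $\nu>0$, excluding $\frac12,\frac32,\ldots$, $\chi_\nu(\gamma)$ denotes the real continuous branch considered in \cite{RB}, on which the characteristic exponents at infinity are $\nu$ and $-\nu-1$. In either case,
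\begin{equation}
\label{chiseries}
\chi_\nu(\gamma)=\nu(\nu+1)+\frac12\Bigl[1+\frac1{(2\nu-1)(2\nu+3)}\Bigr]\gamma^2+O(\gamma^4),\qquad\gamma\to0,
\end{equation}
\cite{MS}, Chap.~3. The exponents are integers when there is an entire solution, so a branch with noninteger $\nu$ never meets any $\chi_n$. Hence $\chi_\nu\ge\chi_{\lfloor\nu\rfloor}>0$, and the ranges of $\chi$ in (a)--(c) include those in the conjectures.

\section{Nicholson-type integrals for spheroidal functions}
\label{sec:Nicholson}

\subsection{A product formula}

Integral relations for spheroidal functions are classically obtained by using a solution of the wave equation, separated in other coordinates, as a kernel. See \cite{MS,SW,KS}, and \cite{CMS} for product formulas. We use the cylindrical wave, choosing the Bessel function and the path so that the kernel is positive. For real $u_1,u_2,u_3$, let
\begin{equation}
\mathcal{K}=e^{-Z}K_\mu(X),\qquad Z=\gamma u_1u_2u_3,\quad X=\gamma r_1r_2r_3,\quad r_j=\sqrt{1+u_j^2},
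\end{equation}
and let $\mathcal{L}_j$ be $\mathcal{L}$ acting on $u_j$. Using Bessel's equation, we find that
\begin{align}
\label{kernel}
e^{Z}\mathcal{L}_j\mathcal{K}={}&\bigl[\gamma^2(u_1^2u_2^2+u_2^2u_3^2+u_3^2u_1^2)+2Z^2-2Z+\mu^2\bigr]K_\mu(X)\nonumber\\
&+(1-2Z)XK_\mu'(X).
\end{align}
The result is the same for $j=1,2,3$.

Define $F(u_1,u_2)=\int_{-\infty}^\infty\mathcal{K}\,w(u_3)\,du_3$. Write $K_\mu(X)=(\pi/2X)^{1/2}e^{-X}G(X)$, where $G$ is bounded for $X\ge\gamma$ and tends to 1 at infinity. With $u_1=\sinh\alpha_1$, $u_2=\sinh\alpha_2$, and $u_3=\sinh\phi$, (\ref{Hdef}) gives
\begin{align}
\label{Fphi}
F&=\frac1\gamma\sqrt{\frac{\pi}{2\gamma r_1r_2}}\int_{-\infty}^\infty e^{-\gamma E}\,G(X)H(u_3)\frac{d\phi}{\sqrt{\cosh\phi}},\\
E&=e^{\phi}\cosh^2\frac{\alpha_1+\alpha_2}{2}+e^{-\phi}\sinh^2\frac{\alpha_1-\alpha_2}{2}.\nonumber
\end{align}
Since $E>0$, $F$ is bounded and continuous in the whole $u_1,u_2$ plane.

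For $u_1>u_2$, the factor $e^{-\gamma E}$ decays exponentially in $|u_3|$ at both ends of the path. We may then differentiate under the integral and integrate by parts without endpoint terms, so (\ref{kernel}) gives $\mathcal{L}_1F=\mathcal{L}_2F=\chi F$. Boundedness for $u_1\to+\infty$ shows that $F$ is $w(u_1)$ times a function of $u_2$. Boundedness for $u_2\to-\infty$ then gives $F=C\,w(u_1)w(-u_2)$ with $C$ constant.

To find $C$, take $u_1=-u_2=u\to+\infty$. Then $E=2u\cosh(\phi-\ln u)$. The integral in (\ref{Fphi}) concentrates at $\phi=\ln u$, where $G\to1$, $H\to1$, and $\cosh\phi\sim u/2$. Laplace's method gives
\begin{equation}
F(u,-u)\sim\frac1\gamma\sqrt{\frac{\pi}{\gamma u^3}}\,\sqrt{\frac{\pi}{\gamma u}}\,e^{-2\gamma u}\sim\pi w(u)^2.
\end{equation}
Thus $C=\pi$, and
\begin{equation}
\label{product}
w(u_1)w(-u_2)=\frac1\pi\int_{-\infty}^\infty e^{-\gamma u_1u_2v}K_\mu\bigl(\gamma r_1r_2\sqrt{1+v^2}\,\bigr)w(v)\,dv
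\end{equation}
for $u_1>u_2$ and all real $\chi$. By continuity this also holds for $u_1=u_2$.

\subsection{The modulus on $-1<x<1$}

Put $u_1=u_2=u$ and $\sigma=1+u^2$ in (\ref{product}). The integrand becomes
\[
e^{-\gamma\sigma v}K_\mu\bigl(\gamma\sigma\sqrt{1+v^2}\,\bigr)\,e^{\gamma v}w(v).
\]
This is $O\bigl((1+v^2)^{-3/4}\bigr)$, locally uniformly for ${\rm Re}\,\sigma>0$, so the integral is analytic in that half plane. The function $w(u)w(-u)$ is analytic for $|u|<1$ and equals $M(x)$ at $u=ix$. We obtain the Nicholson-type integral
\begin{equation}
\label{Nicholson}
M(x)=\frac1\pi\int_{-\infty}^\infty e^{\gamma x^2v}K_\mu\bigl(\gamma(1-x^2)\sqrt{1+v^2}\,\bigr)w(v)\,dv,\qquad -1<x<1.
\end{equation}

Inserting $K_\mu(X)=\int_0^\infty e^{-X\cosh t}\cosh\mu t\,dt$ gives
\begin{equation}
\label{double}
M(x)=\frac1\pi\int_{-\infty}^\infty dv\,e^{\gamma v}w(v)\int_0^\infty dt\,\cosh\mu t\;e^{-\gamma\xi}\,e^{\gamma\xi x^2},
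\end{equation}
where $\xi=v+\sqrt{1+v^2}\cosh t>0$. For $\chi\ge\mu^2$, every factor is positive by (\ref{wpos}). We may therefore expand $e^{\gamma\xi x^2}$ and integrate term by term, and each power of $x^2$ has a positive coefficient. This proves (a).

\subsection{Dependence of the phase on $\chi$}

Let $\mu^2\le\chi<\tilde\chi$, and mark the quantities belonging to $\tilde\chi$ with a tilde. From (\ref{weq}) and (\ref{wpos}),
\begin{equation}
(1+u^2)(w\tilde w'-w'\tilde w)=-(\tilde\chi-\chi)\int_u^\infty w\tilde w\,dv<0.
\end{equation}
The ratio $\tilde w/w$ is thus strictly decreasing. Its limit at $-\infty$ is $\tilde\Omega/\Omega$ by (\ref{Omega}), so $\tilde w/\tilde\Omega<w/\Omega$ on the whole real axis.

The kernel in (\ref{Nicholson}) is positive and independent of $\chi$. It follows that
\begin{equation}
\tilde M(x)/\tilde\Omega<M(x)/\Omega,\qquad -1<x<1.
\end{equation}
The integrand in (\ref{phase}) therefore increases strictly with $\chi$ at every point. This proves (b).

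\section{Laplace representation for the modulus on $x>1$}
\label{sec:Laplace}

\subsection{The transformed equation}

Like Hartman \cite{Hartman73}, we seek $M$ as a Laplace transform. Write $\partial=d/dt$ and $P=\partial^2-1$. On $e^{-xt}$, the operators $d/dx$ and $p$ act as $-t$ and $P$. Hence
\begin{equation}
\label{intertwine}
\mathcal{A}\,e^{-xt}=-L\,e^{-xt},\qquad L=L_0-4\mu^2t,
\end{equation}
where, with products understood as compositions of operators,
\begin{align}
\label{L0}
L_0&=tPtPt+4\gamma^2\,\partial^2t\,\partial^2-4(\chi+\gamma^2)\,\partial\,t\,\partial+4\chi t\\
&=\partial^2a\,\partial^2-\partial\,b\,\partial+c,\nonumber
\end{align}
\[
a=t^3+4\gamma^2t,\qquad b=2t^3+4(\chi+\gamma^2)t,\qquad c=t^3+(4\chi-2)t.
\]
Both $L$ and $L_0$ satisfy the Lagrange identity $gLf-fLg=[f,g]'$, with
\begin{equation}
\label{bracket}
[f,g]=g(af'')'-f(ag'')'+a(f'g''-g'f'')-b(gf'-fg').
\end{equation}

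The point $t=0$ is a regular singular point with exponents $0,1,1,2$. The Frobenius recurrence proceeds in steps of two, so the double exponent 1 is not coupled to the others. The equation $Lm=0$ has a unique odd analytic solution with
\begin{equation}
m(t)=t+O(t^3),
\end{equation}
and this solution extends to all $t>0$. Every solution of $L_0g=0$ has the form
\begin{equation}
\label{Frob}
g(t)=g(0)+k\,t\ln t+k't+O(t^2\ln t),
\end{equation}
and the expansion may be differentiated. For any $g$ of this form, $ag''\to4\gamma^2k$ and $(ag'')'=O(\ln t)$. Since $am''=O(t^2)$, we get
\begin{equation}
\label{limit}
\lim_{t\to0}\,[m,g]=4\gamma^2k.
\end{equation}

For $t\to\infty$, the coefficients of $a^{-1}L$ tend to those of $(\partial^2-1)^2$. Thus $m$ and its derivatives are $O(e^{(1+\epsilon)t})$ for every $\epsilon>0$, and $Y(x)=\int_0^\infty e^{-xt}m\,dt$ converges for $x>1$. By (\ref{intertwine}), the Lagrange identity, and (\ref{limit}) with $g=e^{-xt}$ and $k=0$, we have $\mathcal{A}Y=0$. Hence $Y$ is a linear combination of $S^2$, $\bar S^2$, and $|S|^2$. Since $x^2Y\to1$ at infinity, (\ref{Sasym}) excludes the first two, and
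\begin{equation}
\label{MLaplace}
M(x)=\frac1{\gamma^2}\int_0^\infty e^{-xt}m(t)\,dt,\qquad x>1.
\end{equation}

\subsection{Positivity of $m(t)$}

We now assume that $\chi\ge0$ and compare $m$ with two decaying solutions of $L_0f=0$. Let $y_1$ and $y_2$ be independent real solutions of (\ref{swe}) on $(1,\infty)$, with the given $\chi$ and $\gamma$ but with $\mu=0$. We choose $y_1$ to be analytic at $x=1$, so $y_2$ has a logarithmic singularity there. Put
\begin{equation}
f_j(t)=\int_1^\infty e^{-xt}y_1(x)y_j(x)\,dx,\qquad j=1,2.
\end{equation}
For $\mu=0$, $Y=y_1y_j$, and $Z=e^{-xt}$, the expression in square brackets in (\ref{skew}) vanishes at infinity and is $O\bigl((x-1)\ln(x-1)\bigr)$ at $x=1$. It follows from (\ref{intertwine}) that $L_0f_j=0$. The $f_j$ are independent and decay exponentially with their derivatives, so the constant $[f_1,f_2]$ is zero. Also $f_1>0$, $f_1'<0$, and $f_1''>0$.

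We first show that $f_1f_2'-f_1'f_2$ has no zero, by a standard argument for self-adjoint fourth-order equations \cite{LN}. If it vanished at $t_0>0$, a nontrivial real combination $f$ of the $f_j$ would have $f(t_0)=f'(t_0)=0$. Integration by parts in the first form of (\ref{L0}) would then give
\begin{equation}
0=\int_{t_0}^\infty fL_0f\,dt=\int_{t_0}^\infty t\Bigl\{[P(tf)]^2+4\gamma^2(f''^2+f'^2)+4\chi(f'^2+f^2)\Bigr\}dt,
\end{equation}
which is impossible.

The ratio $h=f_2/f_1$ therefore has a nonvanishing derivative. It has a finite limit at $t=0$, by (\ref{Frob}) and $f_1(0)>0$. Changing the sign of $f_2$ if necessary and adding a multiple of $f_1$, we may suppose that
\begin{equation}
h(0)=0,\qquad h'(t)>0\quad\text{for }t>0.
\end{equation}
Let $k_j$ be the coefficient of $t\ln t$ in $f_j$. Since $f_1''>0$, we have $k_1\ge0$. Since $f_2(0)=0$ and $f_2>0$ for $t>0$, we have $k_2\le0$.

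In the cyclic sum $f_1[f_2,m]+f_2[m,f_1]+m[f_1,f_2]$, all terms of (\ref{bracket}) which contain an undifferentiated function cancel. What remains is $a$ times the Wronskian of $f_1,f_2,m$. As $[f_1,f_2]=0$, this says that
\begin{equation}
a f_1^3\,h'^2\Bigl(\frac{(m/f_1)'}{h'}\Bigr)'=f_2[m,f_1]-f_1[m,f_2].
\end{equation}
Now $[m,f_j]'=f_jL_0m=4\mu^2t\,mf_j$, and the initial values of these brackets are given by (\ref{limit}). Therefore
\begin{align}
\label{key}
a f_1^3\,h'^2\Bigl(\frac{(m/f_1)'}{h'}\Bigr)'={}&4\gamma^2\bigl[k_1f_2(t)-k_2f_1(t)\bigr]\nonumber\\
&+4\mu^2f_1(t)\int_0^t s\,m(s)f_1(s)\bigl[h(t)-h(s)\bigr]ds.
\end{align}

Suppose that $m$ had a first positive zero $t_1$. The right hand side of (\ref{key}) would be nonnegative on $(0,t_1)$, so $(m/f_1)'/h'$ would be nondecreasing there. It is positive for small $t$, since $m>0$, $m'>0$, and $f_1'<0$. Hence $m/f_1$ would increase on $(0,t_1)$, contradicting $m(t_1)=0$. We conclude that $m(t)>0$ for all $t>0$, and (c) follows from (\ref{MLaplace}).

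\section{Multiple monotonicity using $D^\lambda$}
\label{sec:multiple}

\subsection{Relations for $D^\lambda w$}

We take $\mu=0$ throughout this section and put $w_\lambda=D^\lambda w$. By (\ref{Weyl}) and the asymptotic expansion of $w$, we have $w_\lambda\sim\gamma^\lambda w$ for $u\to+\infty$. Equation (\ref{weq}) reads $D(1+u^2)Dw=(\chi+\gamma^2u^2)w$. Applying $D^\lambda$ and using (\ref{comm}), we get
\begin{align}
\label{five}
(1+u^2)w_{\lambda+2}={}&2(\lambda+1)u\,w_{\lambda+1}+\bigl[\chi-\lambda(\lambda+1)+\gamma^2u^2\bigr]w_\lambda\nonumber\\
&-2\lambda\gamma^2u\,w_{\lambda-1}+\lambda(\lambda-1)\gamma^2w_{\lambda-2}.
\end{align}

In the Legendre case $\gamma=0$, $\chi=\nu(\nu+1)$, the role of $w$ is played by $q_\nu(u)=|Q_\nu(iu)|$. The relation with $\lambda=\nu$ then collapses to two terms, and corresponds to the formula
\begin{equation}
\label{Legendre}
D^{\nu+1}q_\nu=2^\nu\Gamma(\nu+1)(1+u^2)^{-\nu-1},
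\end{equation}
a form of the fractional integral for $Q_\nu$ in \cite{DurandFrac}, \S 9.1. For $\gamma>0$, we must control the negative term in (\ref{five}).

Fix $\nu\ge1$ and $0<\theta<1$, and define
\begin{equation}
N=\nu(\nu+1),\qquad \kappa=\gamma\sqrt\theta,\qquad \rho=w_{\nu+1}-\kappa^2w_{\nu-1}.
\end{equation}
Because $\kappa<\gamma$, $\rho(u)$ is positive for large $u$. For the same reason there are no endpoint terms at infinity in the partial integrations which give
\begin{equation}
\label{resolvent}
\begin{pmatrix}w_\nu\\ \kappa w_{\nu-1}\\ \kappa^2w_{\nu-2}\\ \kappa^3w_{\nu-3}\end{pmatrix}(u)
=\int_0^\infty\begin{pmatrix}\cosh s\\ \sinh s\\ \cosh s-1\\ \sinh s-s\end{pmatrix}\rho(u+t)\,dt,\qquad s=\kappa t.
\end{equation}
We substitute (\ref{resolvent}) and $w_{\nu+1}=\rho+\kappa^2w_{\nu-1}$ in (\ref{five}), first with $\lambda=\nu-1$ and then with $\lambda=\nu$. The results are
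\begin{align}
\label{V1}
\kappa\theta(1+u^2)\rho(u)&=\int_0^\infty A_1\sinh s\;\rho(u+t)\,dt,\\
\label{V2}
\theta(1+u^2)w_{\nu+2}(u)&=2(\nu+1)\theta u\,\rho(u)+\int_0^\infty A_2\cosh s\;\rho(u+t)\,dt.
\end{align}
With $\eta=\kappa u$ and $T=\tanh(s/2)$, the kernels are
\begin{equation}
\label{A12}
A_1=\theta(\chi-N-\theta\gamma^2)+2\nu\theta+B_1,\qquad A_2=\theta(\chi-N)+B_2,
\end{equation}
where
\begin{align*}
B_1&=(1-\theta)\eta^2+2\nu\theta\eta\coth s-2(\nu-1)\eta T+(\nu-1)(\nu-2)\Bigl(1-\frac{s}{\sinh s}\Bigr),\\
B_2&=\eta^2-2\bigl[\nu-(\nu+1)\theta\bigr]\eta\tanh s+\nu(\nu-1)(1-{\rm sech}\,s).
\end{align*}

Suppose that $\theta$ can be chosen so that
\begin{equation}
\label{criterion}
A_1>0,\qquad A_2\ge0\qquad\text{for all }\eta\ge0,\ s>0.
\end{equation}
Equation (\ref{V1}) then shows that $\rho$ cannot have a last zero in $[0,\infty)$, so $\rho>0$ there. Equation (\ref{V2}) gives $w_{\nu+2}\ge0$. By \S\ref{sec:frac}, $w$ is then $(\nu+2)$-times monotone.

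\subsection{A sufficient condition for real $\nu\ge2$}
\label{subsec:sufficient}

For fixed $\eta$ and $s$, $B_1$ and $B_2$ are affine functions of $\theta$. We bound them for $\nu\ge2$ at $\theta=0$ and $\theta=\frac13$, and then interpolate. We use $\coth s\ge T$ and
\begin{equation}
1-\frac{s}{\sinh s}=1-\frac{1-T^2}{T}\,{\rm artanh}\,T=\sum_{j=1}^\infty\frac{2T^{2j}}{4j^2-1}\ge\frac23T^2+\frac2{15}T^4.
\end{equation}

At $\theta=0$, minimization over $\eta$ gives
\[
-B_1\le\frac{\nu^2-1}{3}\,T^2-\frac2{15}(\nu-1)(\nu-2)T^4\le\frac{(\nu-1)(\nu+3)}5\le\frac N4.
\]
The middle inequality holds because the polynomial increases with $T$ on $[0,1]$. At $\theta=\frac13$,
\[
B_1\ge\frac23\Bigl[\bigl(\eta-(\nu-\tfrac32)T\bigr)^2-\frac{T^2}4\Bigr]\ge-\frac16.
\]

For $B_2$, put $\varsigma={\rm sech}\,s$ and minimize over $\eta$. At $\theta=0$,
\[
-B_2\le\nu+\nu(\nu-1)\varsigma-\nu^2\varsigma^2\le\frac{(\nu+1)^2}4\le\frac N2.
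\]
At $\theta=\frac13$,
\[
B_2\ge(1-\varsigma)\Bigl[\nu(\nu-1)-\frac{(2\nu-1)^2}{9}(1+\varsigma)\Bigr]\ge(1-\varsigma)\,\frac{\nu(\nu-1)-2}{9}\ge0.
\]
It follows that for $0\le\theta\le\frac13$,
\begin{equation}
\label{Bbounds}
B_1\ge-\frac N4(1-3\theta)-\frac\theta2,\qquad B_2\ge-\frac N2(1-3\theta).
\end{equation}

We now choose $\theta=\min\bigl(\frac13,\sqrt N/(2\gamma)\bigr)$ and define
\begin{equation}
\label{chistar}
\chi_*(\nu,\gamma)=\theta\gamma^2+\frac N4\Bigl(1+\frac1\theta\Bigr)=
\begin{cases}N+\frac13\gamma^2,&\gamma\le\frac32\sqrt N,\\[2pt] \frac14N+\gamma\sqrt N,&\gamma\ge\frac32\sqrt N.\end{cases}
\end{equation}
This choice minimizes the middle expression over $0<\theta\le\frac13$, so $\chi_*\le N+\frac13\gamma^2$ for all $\gamma$. In both cases, $\theta^2\gamma^2\ge\frac14N(1-3\theta)$. For $\chi\ge\chi_*$ we therefore have
\[
\theta(\chi-N-\theta\gamma^2)\ge\frac N4(1-3\theta),\qquad \theta(\chi-N)\ge\frac N2(1-3\theta).
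\]
Together with (\ref{A12}) and (\ref{Bbounds}), these give $A_1\ge(2\nu-\frac12)\theta>0$ and $A_2\ge0$. Thus $w$ is $(\nu+2)$-times monotone for every real $\nu\ge2$ and every $\chi\ge\chi_*(\nu,\gamma)$.

\subsection{Integer degrees}

To apply this result we need lower bounds on the eigenvalues. For $n\ge1$ and $N=n(n+1)$, we will show that
\begin{align}
\label{bound1}
\chi_n&\ge N+\tfrac13\gamma^2&&\text{if }\chi_n\ge\gamma^2,\\
\label{bound2}
\chi_n(\chi_n-N)&\ge N\gamma^2&&\text{if }\chi_n\le\gamma^2.
\end{align}
A bound of the first form with a smaller constant is due to Bonami and Karoui \cite{BK}.

Let $\psi_n$ be the normalized real eigenfunction on $(-1,1)$, and let $\zeta=\int_{-1}^1x^2\psi_n^2\,dx$. Integrating (\ref{skew}) with $Y=\psi_n^2$ and $Z=x$ gives
\[
\int_{-1}^1\bigl[6\gamma^2x^4-(4\chi_n+4\gamma^2-3)x^2+2\chi_n-1\bigr]\psi_n^2\,dx=0.
\]
Since $\int x^4\psi_n^2\,dx\ge\zeta^2$, it follows that
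\begin{equation}
(1-3\zeta)\bigl[2\gamma^2(1-\zeta)-1\bigr]+2(\chi_n-\gamma^2)(1-2\zeta)\le0.
\end{equation}
If $\chi_n\ge\gamma^2$ and $\zeta<\frac13$, the left hand side would be at least $(1-3\zeta)(\chi_n-1)$. This is positive because $\chi_n\ge N\ge2$. Hence $\zeta\ge\frac13$ whenever $\chi_n\ge\gamma^2$.

First-order perturbation theory gives $d\chi_n/d(\gamma^2)=\zeta<1$. If $\chi_n\ge\gamma^2$ for one value of $\gamma$, the same is therefore true for all smaller values. Integrating $\zeta\ge\frac13$ from $\gamma=0$ proves (\ref{bound1}).

For (\ref{bound2}), put $x=\tanh\tau$ and $\ell=(1+\gamma^2/\chi_n)^{1/2}$. As $\gamma^2/\chi_n\ge1$, Bernoulli's inequality gives the first step in
\[
(\chi_n-\gamma^2x^2)(1-x^2)\le\chi_n(1-x^2)^{\ell^2}\le\chi_n\,{\rm sech}^2\ell\tau.
\]
The second step is $\cosh\ell\tau\le(\cosh\tau)^{\ell^2}$, which follows by integrating $\tanh\ell\tau\le\ell\tanh\tau$ for $\tau\ge0$. Every $f$ in the span of $\psi_0,\ldots,\psi_n$ thus satisfies
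\[
\int_{-\infty}^\infty\Bigl(\frac{df}{d\tau}\Bigr)^2d\tau\le\int_{-\infty}^\infty(\chi_n-\gamma^2x^2)(1-x^2)f^2\,d\tau\le\chi_n\int_{-\infty}^\infty f^2\,{\rm sech}^2\ell\tau\,d\tau.
\]
In the variable $\tilde x=\tanh\ell\tau$, this becomes
\[
\int_{-1}^1(1-\tilde x^2)\Bigl(\frac{df}{d\tilde x}\Bigr)^2d\tilde x\le\frac{\chi_n}{\ell^2}\int_{-1}^1f^2\,d\tilde x.
\]
The space of such $f$ has dimension $n+1$. The min-max principle for Legendre's operator gives $N\le\chi_n/\ell^2$, which is (\ref{bound2}).

These bounds imply that $\chi_n\ge\chi_*(n,\gamma)$. This is immediate when (\ref{bound1}) applies. When $\chi_n\le\gamma^2$, (\ref{bound2}) gives $\chi_n\ge\frac12N+\gamma\sqrt N$, which suffices for $\gamma\ge\frac32\sqrt N$. If instead $\chi_n\le\gamma^2\le\frac94N$, it gives $\chi_n-N\ge\frac49\gamma^2$. By \S\ref{subsec:sufficient}, (d) holds for all $n\ge2$.

For $\nu=n=1$ and $\chi\ge\chi_1$, (\ref{A12}) gives
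\[
A_1\ge\theta(\chi_1-\theta\gamma^2),\qquad A_2\ge\theta(\chi_1-2)-(1-2\theta)^2.
\]
If $\chi_1\ge\gamma^2$, we take $\theta=\frac12$. Otherwise we take $\theta=\chi_1/(2\gamma^2)$, for which $\theta(\chi_1-2)\ge1$ by (\ref{bound2}). Condition (\ref{criterion}) holds in both cases. Finally, for $n=0$, (\ref{wpos}) and (\ref{five}) with $\lambda=0$ show directly that $w$, $w_1$, and $w_2$ are positive for $u>0$. This completes the proof of (d).

\subsection{Degrees $0<\nu<\frac12$}
\label{subsec:failure}

Fix $0<\nu<\frac12$, take $\chi=\chi_\nu(\gamma)$, and let $\gamma\to0$. We rescale $w$ so that $w(0)=1$. At $u=0$, (\ref{five}) gives
\begin{equation}
\label{atzero}
\frac{w_{\nu+2}(0)}{\gamma^2}=\frac{\chi_\nu-\nu(\nu+1)}{\gamma^2}\,w_\nu(0)-\nu(1-\nu)\,w_{\nu-2}(0).
\end{equation}
The coefficient of $w_\nu(0)$ is bounded by (\ref{chiseries}).

We have $0<w\le1$ on $[0,\infty)$, so $|w'|\le1$ at some point of $(0,1)$. Integrating (\ref{weq}) up to that point gives $|w'(0)|\le2+\chi+\gamma^2$. By (\ref{flux}), $|w'(t)|\le|w'(0)|/(1+t^2)$ for $t\ge0$. Hence
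\[
w_\nu(0)=\frac1{\Gamma(1-\nu)}\int_0^\infty t^{-\nu}|w'(t)|\,dt
\]
remains bounded.

Since the initial data are bounded, every sequence $\gamma\to0$ has a subsequence on which $w$ and its derivatives converge locally uniformly. The limit solves (\ref{weq}) with $\gamma=0$ and $\chi=\nu(\nu+1)$, is bounded on $[0,\infty)$, and equals 1 at $u=0$. That equation has solutions behaving as $u^\nu$ and $u^{-\nu-1}$, so the limit is $q_\nu(u)/q_\nu(0)$. Fatou's lemma now gives
\begin{equation}
\liminf_{\gamma\to0}w_{\nu-2}(0)\ge\frac1{\Gamma(2-\nu)}\int_0^\infty t^{1-\nu}\,\frac{q_\nu(t)}{q_\nu(0)}\,dt=\infty,
\end{equation}
because the integrand behaves as a positive multiple of $t^{-2\nu}$ at infinity.

It follows from (\ref{atzero}) that $w_{\nu+2}(0)<0$ for all sufficiently small $\gamma$. By continuity, $D^{\nu+2}w$ is negative for small $u>0$. By \S\ref{sec:frac}, $w$ is not $(\nu+2)$-times monotone. This proves (e).

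\section{Remarks}

The results (a)--(c) hold for every order $\mu\ge0$ and do not require $\chi$ to be an eigenvalue. For $\mu=\frac12$, $(z^2-1)^{1/4}S(z)$ is a modified Mathieu function of ${\rm arccosh}\,z$, so (\ref{product}), (\ref{Nicholson}), and (\ref{MLaplace}) include formulas for those functions. By (b), the index $-\frac2\pi\Psi(0)-1$ introduced in \cite{RB} is a strictly increasing function of $\chi>0$, as the algorithm given there requires.

The order $n+2$ in (d) cannot be replaced by $n+3$ for all $\gamma$. For $n\ge1$ and $\chi=\chi_n$, the argument of \S\ref{subsec:failure} shows that $w/w(0)\to q_n/q_n(0)$ with all derivatives as $\gamma\to0$, and $D^{n+3}q_n(0)<0$ by (\ref{Legendre}). For $n=0$, (\ref{five}) gives $w_3(0)=(\chi_0-2)w_1(0)$, which is negative for small $\gamma$.

Part of Conjecture 3 of \cite{RB} survives. Since $\chi_\nu\ge\chi_{\lfloor\nu\rfloor}$, (d) shows that $(-1)^jw^{(j)}\ge0$ for every integer $0\le j\le\nu+2$ and every $\gamma$. The full fractional statement holds for $\nu\ge2$ whenever $\chi_\nu\ge\chi_*(\nu,\gamma)$, and by (\ref{chiseries}) this includes all sufficiently small $\gamma$. We have not determined whether it holds for every $\gamma$ when $\nu>\frac12$ is not an integer.

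\end{document}
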